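\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=0.95in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Sharp global $W^{1,p}$ estimates]{Sharp global $W^{1,p}$ estimates for the linearized Monge--Amp\`ere equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of global $W^{1,p}$ estimates for the linearized Monge--Amp\`ere equation with right hand side in $L^q$, $q>1$, when the Monge--Amp\`ere density is only known to lie between two positive constants. For potentials in $C^{1,\alpha}$ and $\sigma=\frac{\alpha}{1+\alpha}$, the range is $\frac1p\ge\frac1q-\frac{2\sigma}{n}$, with the further condition $\frac1p\ge\frac12-\frac{2\sigma}{\min\{n,4\}}$ if $n\ge3$. Both conditions are sharp. For continuous densities we reach the critical exponent $p=\frac{nq}{n-q}$, for all $1<q<n$, for the affine invariant gradient. For the Euclidean gradient, the critical estimate holds exactly when the potential is $C^{1,1}$.
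\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

We study the integrability of the gradient for the Dirichlet problem
\begin{equation}\label{DP}
Lu:=\Phi^{ij}u_{ij}=f\ \text{ in }\Om,\qquad u=\varphi\ \text{ on }\p\Om,
\end{equation}
where $\Phi=(\det D^2\phi)(D^2\phi)^{-1}$. The domain and the potential $\phi$ satisfy the following standard hypothesis.

\medskip\noindent
{\bf (H)} {\it $\Om\subset B_{1/\rho}(0)\subset\R^n$, $n\ge2$, is a convex domain with an interior tangent ball of radius $\rho$ at each boundary point. The function $\phi\in C^{0,1}(\overline\Om)\cap C^2(\Om)$ is convex, $g:=\det D^2\phi$ satisfies $0<\lambda\le g\le\Lambda$, and}
\[
\rho|x-x_0|^2\le\phi(x)-\phi(x_0)-D\phi(x_0)\cdot(x-x_0)\le\rho^{-1}|x-x_0|^2\quad\text{for }x,x_0\in\p\Om .
\]

The bounds on $g$ do not control the ellipticity of $L$, but they suffice for the Harnack inequality of Caffarelli and Guti\'errez \cite{CG}. Most estimates for derivatives require in addition a modulus of continuity for $g$; see \cite{GN,LN2}. Assuming (H) and $g\in C(\overline\Om)$, Le and Nguyen \cite{LN} proved global $W^{1,p}$ estimates for \eqref{DP} when
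\[
f\in L^q,\qquad n/2<q\le n,\qquad p<\tfrac{nq}{n-q},\qquad\varphi\in C^{1,\gamma}.
\]
Le \cite{Le} then estimated the gradient of the Green's function in $L^p$, $p<\frac n{n-1}$, for nearly constant $g$. Cui \cite{Cui} obtained interior potential estimates for continuous $g$ and $q>n/2$, and asked whether the exponent $\frac{nq}{n-q}$ can be attained.

Much less is known without continuity of $g$. The gradient of the Green's function has $L^{1+\e}$ bounds; see \cite{Le} for $n=2$ and \cite{CGLWZ} for $n\ge3$. In the plane, Wang and Zhou \cite{WZ} proved interior $C^{1,\alpha}$ estimates for $Lu=0$. By contrast, general uniformly elliptic equations in nondivergence form have no interior $W^{1,1}$ estimate when $n\ge3$ \cite{LST}.

In this paper we remove the continuity assumption from the theorem of Le and Nguyen and find the exact range of exponents that results. We also settle the critical case under their hypotheses.

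\subsection{The main results}
Solutions are understood to lie in $W^{2,n}_{loc}(\Om)\cap C(\overline\Om)$. We write $C^s(\p\Om)$ for the restrictions to $\p\Om$ of functions in $C^{0,s}(\overline\Om)$ if $0<s\le1$, and in $C^{1,s-1}(\overline\Om)$ if $1<s\le2$. Constants depending only on $n,\rho,\lambda,\Lambda$ are called \emph{universal}.

\begin{theorem}[Global $W^{1,p}$ estimates]\label{main}
Assume {\rm(H)} and $[D\phi]_{C^{0,\alpha}(\overline\Om)}\le M_0$, where $0<\alpha\le1$. Put $\sigma=\frac\alpha{1+\alpha}$. Let $1\le q<\infty$ and $1<p<\infty$ satisfy
\begin{equation}\label{R1}
\frac1p\ge\frac1q-\frac{2\sigma}n,\qquad\text{with strict inequality if }q=1,
\end{equation}
and
\begin{equation}\label{R2}
\frac1p\ge\frac12-\frac{2\sigma}{\min\{n,4\}}\qquad\text{if }n\ge3 .
\end{equation}
Let $2-2\sigma-\frac1p<s\le2$. Then every solution of \eqref{DP} satisfies
\begin{equation}\label{est}
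\|u\|_{W^{1,p}(\Om)}\le C\big(\|f\|_{L^q(\Om)}+\|\varphi\|_{C^s(\p\Om)}\big),
\end{equation}
where $C$ depends only on $n,\rho,\lambda,\Lambda,\alpha,M_0,p,q$ and $s$.
\end{theorem}

Hypothesis (H) already gives a universal $C^{1,\alpha}$ bound for some $\alpha>0$. We therefore obtain an estimate with no extra hypothesis.

\begin{corollary}\label{cor}
Assume only {\rm(H)}. There is a universal $\e>0$ such that \eqref{est} holds with $p=q+\e$ and $s=2$ for $1\le q\le2$, and for $1\le q<\infty$ if $n=2$. The constant depends only on $n,\rho,\lambda,\Lambda,q$.
\end{corollary}

The next theorem shows that the H\"older condition on $D\phi$ is necessary for each individual potential, and that neither \eqref{R1} nor \eqref{R2} can be relaxed.

\begin{theorem}[Sharpness]\label{sharp}
Let $0<\alpha\le1$, $\sigma=\frac{\alpha}{1+\alpha}$ and $1\le p,q<\infty$.
\begin{enumerate}
\item[(i)] Let $\frac1p=\frac1q-\frac{2\sigma}n$. Assume {\rm(H)}, and that $\|Du\|_{L^p}\le K\|Lu\|_{L^q}$ whenever $u=0$ on $\p\Om$. Then $[D\phi]_{C^{0,\alpha}(\overline\Om)}\le CK^{1+\alpha}$, with $C=C(n,\rho,\lambda,\Lambda,p,q)$.
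\item[(ii)] If $\frac1p<\frac1q-\frac{2\sigma}n$, then the conclusion of Theorem \ref{main} is false, even for $\varphi=0$.
\item[(iii)] Let $n\ge3$ and suppose that \eqref{R2} fails. Then there are smooth $\phi_k$, satisfying {\rm(H)} in $\Om=B_4$ and bounded in $C^{1,\alpha}(\overline\Om)$ uniformly in $k$, and $u_k\in C_c^\infty(\Om)$ such that
\[
|u_k|+|\Phi_k^{ij}(u_k)_{ij}|\le1,\qquad\|Du_k\|_{L^p(\Om)}\to\infty .
\]
\end{enumerate}
\end{theorem}

Thus, for $n\ge3$, the largest $p$ that is admissible for all $\lambda,\Lambda$ is $p=2$, even if $f$ is bounded. The functions in (iii) are cutoffs of solutions of the homogeneous equation, so the estimate of \cite{WZ} does not extend to $n\ge3$. Taking $\alpha=1$ shows that it fails even when $L$ is uniformly elliptic. In our examples $\Lambda/\lambda$ depends on the exponents. We do not determine the best exponents for a prescribed ratio, and we do not claim that the condition on $s$ is optimal.

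For continuous densities the restriction \eqref{R2} disappears.

\begin{theorem}[The critical exponent]\label{cont}
Assume {\rm(H)} and $g\in C(\overline\Om)$. Let $1\le q<\infty$, $1<p<\infty$ and $1-\frac1p<s\le2$.
\begin{enumerate}
\item[(i)] If $\frac1p\ge\frac1q-\frac1n$, with strict inequality if $q=1$, then solutions of \eqref{DP} satisfy
\[
\|(D^2\phi)^{-1/2}Du\|_{L^p(\Om)}\le C\big(\|f\|_{L^q(\Om)}+\|\varphi\|_{C^s(\p\Om)}\big),
\]
where $C$ depends only on $n,\rho,\lambda,\Lambda,p,q,s$ and the modulus of continuity of $g$.
\item[(ii)] If $\frac1p>\frac1q-\frac1n$, then \eqref{est} holds with a constant depending on the same quantities.
\item[(iii)] If $1<q<n$ and $p=\frac{nq}{n-q}$, then \eqref{est} holds with some constant if and only if $\phi\in C^{1,1}(\overline\Om)$. That constant cannot be bounded in terms of the quantities in {\rm(i)}.
\end{enumerate}
\end{theorem}

The critical estimate asked about in \cite{Cui} is therefore false for $Du$ and true in affine invariant form. For $\varphi=0$, part (ii) can essentially be obtained by interpolating between \cite{Le} and \cite{LN}. The new points in Theorem \ref{cont} are the critical exponent and the boundary data.

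\subsection{Key estimates}
For $x,y\in\overline\Om$, let
\[
d(x,y)=\phi(y)-\phi(x)-D\phi(x)\cdot(y-x),\qquad S(x,t)=\{y\in\overline\Om:d(x,y)<t\},
\]
and $\delta(x)=\operatorname{dist}(x,\p\Om)$. We treat two settings together, each with $1<p<\infty$.
\begin{enumerate}
\item[(I)] $\phi$ and $\sigma$ are as in Theorem \ref{main}, \eqref{R2} holds, and $\A$ is the identity matrix.
\item[(II)] (H) holds, $g\in C(\overline\Om)$, $\sigma=\frac12$, and $\A=(D^2\phi)^{-1/2}$.
\end{enumerate}
In these settings, constants may depend on the data listed in the corresponding theorem.

\begin{theorem}[Potential estimate]\label{pot}
In either setting, if $u\in W^{2,n}_{loc}(\Om)\cap C(\overline\Om)$ vanishes on $\p\Om$, then $\|\A Du\|_{L^p(\Om)}\le C\|I_\sigma(Lu)\|_{L^p(\Om)}$, where
\[
I_\sigma f(x)=\int_\Om d(x,y)^{\sigma-\frac n2}\min\Big\{1,\frac{\delta(y)}{d(x,y)^{1/2}}\Big\}|f(y)|\,dy .
\]
\end{theorem}

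Let $\X$ be the space of $u\in W^{2,n}_{loc}(\Om)\cap C(\overline\Om)$ with $u=0$ on $\p\Om$ and $Lu\in L^\infty(\Om)$. A \emph{bump} on $S(y,t)$ is a function $b\in\X$ that vanishes outside $S(y,t)$ and satisfies $|Lb|\le1/t$. We prove Theorem \ref{pot} by writing $u$ as a series of bumps and applying the following estimate.

\begin{proposition}\label{bump}
In either setting there is $\bar p>p$ such that every bump on a section $S(y,t)$ satisfies $\|\A Db\|_{L^{\bar p}(\Om)}\le Ct^{\sigma-1+\frac n{2\bar p}}$.
\end{proposition}

When $g$ is not continuous we cannot perturb from constant density. We use instead the \emph{relative Hessian}
\[
H_u=(D^2\phi)^{-1/2}D^2u\,(D^2\phi)^{-1/2},\qquad\tr H_u=Lu/g ,
\]
measured in the Hilbert--Schmidt norm. It is bounded in $L^2$ by $Lu$, and it controls $u$ modulo affine functions.

\begin{proposition}[Second order Poincar\'e inequality]\label{poin}
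Assume {\rm(H)}. There are universal $c_0,C>0$ such that, if $S(x,t)\Subset\Om$ and $u\in W^{2,2}(S(x,t))$, then for some affine function $\ell$,
\[
\fint_{S(x,c_0t)}|u-\ell|\le Ct^{1-\frac n4}\|H_u\|_{L^2(S(x,t))}.
\]
\end{proposition}

Section \ref{s2} contains the maximum principles and the construction of bumps. Propositions \ref{poin} and \ref{bump} are proved in Sections \ref{s3} and \ref{s4}. The global estimates follow in Section \ref{s5}, and the sharpness statements in Section \ref{s6}.

\section{Maximum principles and localization}\label{s2}

We assume (H) in Sections \ref{s2}--\ref{s5}.

\subsection{Geometry of sections}
By \cite[Theorem 2.1]{LN1}, there is a universal $\theta\ge2$ such that $y\in S(x,t)$ implies $S(x,t)\subset S(y,\theta t)$. Hence
\begin{equation}\label{quasi}
d(y,x)\le\theta d(x,y),\qquad d(x,z)\le\theta^2\max\{d(x,y),d(y,z)\}.
\end{equation}
In particular, $d(x,y)<\theta^3t$ if $S(x,t)$ meets $S(y,t)$. By (H), convexity and \eqref{quasi}, we have $d<T$ for a universal $T$. We only use heights $t$ bounded by a universal multiple of $T$. For these, \cite[Corollary 2.4]{LN1} gives
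\begin{equation}\label{vol}
ct^{n/2}\le|S(x,t)|\le Ct^{n/2}.
\end{equation}
The maximal operator $\mathcal Mf(x)=\sup_t\fint_{S(x,t)}|f|$ is bounded on $L^r(\Om)$ for $r>1$ \cite[Theorem 2.7]{LN1}.

Let $x_0\in\p\Om$, with coordinates such that $x_0=0$ and $\Om\subset\{x_n>0\}$. Savin's Localization Theorem \cite{S1} provides a universal $k>0$ and, for $t\le k$, maps $A_tx=x-\nu_tx_n$ with $\nu_t\cdot e_n=0$ and $|\nu_t|\le k^{-1}|\log t|$, such that
\begin{equation}\label{loc}
\overline\Om\cap t^{1/2}A_t^{-1}B_k\subset S(0,t)\subset t^{1/2}A_t^{-1}B_{1/k}.
\end{equation}
Also, by \cite[Proposition 3.2]{LS} and \eqref{loc},
\begin{equation}\label{dist}
c\,\delta(x)^2\le\min_{x_0\in\p\Om}d(x_0,x)\le C\delta(x)^2 .
\end{equation}
We record three consequences.

\smallskip
(G1) There is a universal $c_1$ such that $S(x,c_1\delta(x)^2)\Subset\Om$ and $\delta$ is comparable to $\delta(x)$ on this section. Put
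\[
h(x,t)=\min\{t,c_1\delta(x)^2\}.
\]
For $F\ge0$ and $0<\e\le1$, Fubini's theorem, \eqref{quasi} and \eqref{vol} give
\begin{equation}\label{fub}
\int_\Om F\le C_\e\int_\Om\Big(\fint_{S(x,\e h(x,t))}F\Big)dx .
\end{equation}

(G2) If $t\ge c_1\delta(x)^2$, then $S(x,t)$ lies in a ball of radius $Ct^{1/2}\log(C/t)$ centered on $\p\Om$.

(G3) There is a universal $c_2$ such that $|\{z\in S(x,t):\delta(z)\ge2c_2t^{1/2}\}|\ge ct^{n/2}$.

\smallskip
To check (G3), we find one point $z\in S(x,t)$ with $\delta(z)\ge ct^{1/2}$. If $z=x$ does not work, then $S(x,t)\supset S(x_0,t')$ with $x_0\in\p\Om$ and $t'=ct$. In that case $z=\frac k2\sqrt{t'}(e_n+\nu_{t'})$ works, by the interior ball condition. Since $\delta$ is concave, $\delta\ge\delta(z)/2$ on $\frac12(z+S(x,t))$, which proves (G3).

Let $r(x,t)$ be the inradius of $S(x,t)$. If $\ell$ is affine and $E\subset S(x,t)$ satisfies $|E|\ge\e|S(x,t)|$, then John's lemma gives
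\begin{equation}\label{aff}
r(x,t)|D\ell|\le\sup_{S(x,t)}|\ell|\le C_\e\fint_E|\ell| .
\end{equation}

\begin{lemma}\label{inr}
Let $0<\alpha\le1$ and $\sigma=\frac{\alpha}{1+\alpha}$. If $[D\phi]_{C^{0,\alpha}}\le M_0$, then $r(x,t)\ge ct^{1-\sigma}$, with $c$ depending also on $M_0$. Conversely, if $r(x,t)\ge t^{1-\sigma}/K$ for all $x$ and $t\le 2T$, then $[D\phi]_{C^{0,\alpha}}\le CK^{1+\alpha}$. The latter condition holds with $\alpha=1/\theta$ and a universal $K$.
\end{lemma}

\begin{proof}
The first claim follows from $S(x,t)\supset\overline\Om\cap B_{(t/M_0)^{1-\sigma}}(x)$. For the second, let $t=2d(x,y)$. The affine function $d(x,\cdot)-d(y,\cdot)$ is bounded by $\theta t$ on $S(x,t)$, so \eqref{aff} gives
\[
|D\phi(y)-D\phi(x)|\le CKd(x,y)^\sigma\le CK\big(|y-x|\,|D\phi(y)-D\phi(x)|\big)^\sigma .
\]
Finally, $F(r)=d(x,x+r(y-x))$ satisfies $F\le\theta(rF'-F)$ by \eqref{quasi}. Hence $F(r)<r^{1+1/\theta}T$ for $0<r\le1$, that is, $S(x,r^{1+1/\theta}T)\supset x+r(\Om-x)$.
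\end{proof}

\subsection{Maximum principles and H\"older estimates}
Let $V\subset\Om$ be open and convex, and let $f\in L^\infty(V)$. There is a unique $L_V^{-1}f\in W^{2,n}_{loc}(V)\cap C(\overline V)$ solving $Lu=f$ with zero boundary values. It is the limit of the solutions in smooth convex domains exhausting $V$, by \cite[Chapter 9]{GT} and Aleksandrov's maximum principle. It lies in $C^1(V)$. Since $\Phi$ is divergence free, $L_V^{-1}$ is symmetric. The ABP estimate, applied after normalizing $V$, and duality give
\begin{equation}\label{abp}
\|L_V^{-1}f\|_{L^r(V)}\le C|V|^{2/n}\|f\|_{L^r(V)},\qquad r=1,\infty .
\end{equation}
In particular, bumps are universally bounded. We write $L^{-1}=L_\Om^{-1}$ and
\[
N(u;x,t)=\sup_{S(x,t)}|u|+t\|Lu\|_{L^\infty(S(x,t))}.
\]

\begin{lemma}\label{hol}
Let $x\in\Om$. Let $u$ be continuous on $S(x,t)$, locally $W^{2,n}$ in its interior, and zero on $S(x,t)\cap\p\Om$, with $N:=N(u;x,t)<\infty$. Then, for a universal $\kappa\in(0,\frac12]$:
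\begin{enumerate}
\item[(i)] $N(u;x,\tau)\le C(\tau/t)^{1/2}N$ for $h(x,t)\le\tau\le t$.
\item[(ii)] $\osc_{S(x,\tau)}u\le C(\tau/t)^\kappa N$ for $0<\tau\le t$.
\item[(iii)] If $Lu=0$, then $|u(x)|\le C\min\{1,\delta(x)t^{-1/2}\}\fint_{S(x,t)}|u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $\tau/t$ is small. Then $\delta(x)^2\le C\tau$, and there are $x_0\in\p\Om$ and $t'=ct$ such that
\[
S(x,\tau)\subset S(x_0,C\tau)\subset S(x_0,t'),\qquad S(x_0,2t')\subset S(x,t).
\]
We use a barrier of the type introduced in \cite{LS}. In the coordinates of \eqref{loc}, put $y=A_{t'}z/\sqrt{t'}$ and
\[
w(z)=d(0,z)/t'-\e|y'|^2+Ky_n(k^{-1}-y_n).
\]
On $\p\Om\cap S(0,t')$ we have $2\rho z_n\le|z|^2\le d(0,z)/\rho$, so $|y'|^2\le Cd(0,z)/t'$. Hence, for small universal $\e$, we have $w\ge0$ there and $w\ge\frac12$ where $d(0,z)=t'$. By the arithmetic-geometric mean inequality,
\[
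t'Lw\le n\Lambda-2n(\lambda^{n-1}\e^{n-1}K)^{1/n}\le-1
\]
for large universal $K$. Thus $|u|\le2Nw$ in $S(0,t')$. By \eqref{loc}, $w\le C(\tau/t)^{1/2}$ on $S(0,C\tau)$, and (i) follows.

(ii) Let $h=h(x,t)$. For $\tau\ge h$ use (i). For $\tau\le h$, combine (i) with the interior estimate $\osc_{S(x,\tau)}u\le C(\tau/h)^\kappa N(u;x,h)$; see \cite{CG} and \cite[Corollary 2.3]{LN}.

(iii) Let $m=\fint_{S(x,t)}|u|$ and $y_0=x$. Choose $y_{j+1}\in\Om\cap S(y_j,\theta^{-2j-2}t)$ so that $2|u(y_{j+1})|$ is at least the supremum of $|u|$ on that section. By \eqref{quasi}, all these sections lie in $S(x,t)$. Comparing $u(y_j)$ with its average on $S(y_j,\e\theta^{-2j-2}t)$ and using (ii), we get
\[
|u(y_j)|\le C\e^\kappa|u(y_{j+1})|+C_\e\theta^{nj}m .
\]
Fix $\e$ with $C\e^\kappa\le\theta^{-n}/2$. Since $u$ is bounded, iteration gives $|u(x)|\le Cm$. The same argument bounds $u$ by $Cm$ on $S(x,\theta^{-2}t)$. Now apply (i) on this section.
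\end{proof}

\subsection{Construction of bumps}
The next lemma is a form of balayage. It replaces a right hand side by one of average size, without changing the solution far away.

\begin{lemma}\label{sweep}
Let $f\in L^\infty(\Om)$ vanish outside $S(y,t)$. There is $z\in\X$, vanishing outside $S(y,\theta^2t)$, such that
\[
\|Lz-f\|_{L^\infty}\le Ct^{-n/2}\int|f|\min\{1,\delta t^{-1/2}\},\qquad\|z\|_{L^1}\le Ct\|f\|_{L^1}.
\]
\end{lemma}

\begin{proof}
Let $V=\Om\cap S(y,\theta^2t)$ and $m=t^{-n/2}\int|f|\min\{1,\delta t^{-1/2}\}$. If $v\in\X$ and $Lv=0$ in $V$, then $|\int fv|\le Cm\|v\|_{L^1(V)}$ by Lemma \ref{hol}(iii). The Hahn--Banach theorem gives $\tilde f$, vanishing outside $V$, with $|\tilde f|\le Cm$ and $\int(f-\tilde f)v=0$ for all such $v$. Put $z=L^{-1}(f-\tilde f)$. If $\xi\in L^\infty(\Om)$ vanishes on $V$, then
\[
\int z\xi=\int(f-\tilde f)L^{-1}\xi=0 .
\]
So $z=0$ outside $V$. Therefore $z=L_V^{-1}(f-\tilde f)$, and \eqref{abp} gives the $L^1$ bound.
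\end{proof}

\begin{lemma}\label{cut}
Let $S(x,t)\Subset\Om$, $u\in W^{2,n}_{loc}(S(x,t))$ and $N=N(u;x,t)<\infty$. There is a bump $b$ on $S(x,t)$ such that $u=CNb$ on $S(x,ct)$.
\end{lemma}

\begin{proof}
Let $t'=\theta^{-2}t$, $w=d(x,\cdot)$ and $\eta=\eta_0(w/t')$, where $\eta_0$ is a smooth cutoff equal to $1$ on $[0,\frac12]$ and supported in $[0,1)$. Integration by parts gives
\[
\int_{S(x,t')}\Phi Dw\cdot Dw=n\int_{S(x,t')}(t'-w)g\le Ct^{1+n/2}.
\]
Hence $\int(|L\eta|+\Phi D\eta\cdot D\eta)\le Ct^{n/2-1}$. Testing the equation for $u$ with $\eta^2u$ then gives $\int\eta^2\Phi Du\cdot Du\le CN^2t^{n/2-1}$. It follows that the bounded function
\[
F=L(\eta^2u)-\eta^2Lu=uL(\eta^2)+4\eta\,\Phi D\eta\cdot Du
\]
satisfies $\|F\|_{L^1}\le CNt^{n/2-1}$. It is supported in $\{t'/2\le w<t'\}$.

Split $F$ into finitely many pieces $F_j$ carried by disjoint sets, each contained in a section of height $\theta^{-5}t'/2$ centered in that annulus. Let $z_j$ be given by Lemma \ref{sweep} for $F_j$. By \eqref{quasi}, $z_j$ vanishes on $S(x,\theta^{-3}t'/2)$ and outside $S(x,t)$. Since $|L(\eta^2u-\sum z_j)|\le CN/t$, we can take $b=(\eta^2u-\sum z_j)/(CN)$.
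\end{proof}

\section{Estimates for the relative Hessian}\label{s3}

We begin with an affine invariant form of the Miranda--Talenti inequality \cite{Ta}. It needs no bounds on $g$, which will matter in Section \ref{s6}.

\begin{lemma}\label{MT}
Let $V$ be a smooth bounded convex domain, let $\phi\in C^2(\overline V)$ with $D^2\phi>0$, and let $u\in W^{2,2}(V)\cap W_0^{1,2}(V)$. Then
\[
\int_V|H_u|^2g\le\int_V(\tr H_u)^2g .
\]
Consequently, under {\rm(H)}, $\|H_u\|_{L^2(\Om)}\le C\|Lu\|_{L^2(\Om)}$ for all $u\in\X$.
\end{lemma}

\begin{proof}
By density we may take $\phi$ and $u$ smooth. Let $\nu$ be the outer normal, $\mathrm{II}\ge0$ the second fundamental form, and $D_T^2$ the tangential block of the Hessian. On $\p V$ we have $Du=u_\nu\nu$ and $D_T^2u=u_\nu\mathrm{II}$. Cofactor matrices of Hessians are divergence free, so
\[
\frac d{ds}\int_V\det(D^2\phi+sD^2u)=\int_{\p V}u_\nu\det(D_T^2\phi+su_\nu\mathrm{II}).
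\]
Differentiating again at $s=0$ gives
\[
\int_V\big((\tr H_u)^2-|H_u|^2\big)g=\int_{\p V}u_\nu^2\tr\big(\cof(D_T^2\phi)\,\mathrm{II}\big)\ge0 .
\]
The last assertion follows by exhausting $\Om$ and using weak lower semicontinuity.
\end{proof}

The next proof adapts the $L^2$ method for the Brascamp--Lieb inequality \cite{BL}, keeping the remainder terms. For related quantitative forms of that inequality, see \cite{CE,MR}.

\begin{proof}[Proof of Proposition \ref{poin}]
\emph{Step 1: the Legendre transform.} After an affine rescaling, the section is $S_1=\{\phi<1\}$, with $\phi(0)=0$, $D\phi(0)=0$ and $B_c\subset S_1\subset B_C$. Let $\psi$ be the Legendre transform of $\phi|_{\overline{S_1}}$. Then $c|y|-1\le\psi(y)\le C|y|$, and $\psi(D\phi(x))=d(x,0)$ lies between $\phi(x)/\theta$ and $\theta\phi(x)$. With $h=1/(2\theta)$ and $c_0=h/(4\theta)$, we obtain
\[
B_c\cup D\phi(S_{c_0})\subset G:=\{\psi<h/2\}\subset B_C,\qquad\{\psi<h\}\Subset D\phi(S_1).
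\]
These inclusions persist when $\phi$ is mollified, so we may assume that $\phi$ and $u$ are smooth.

We work in the variable $y$, and write $x=D\psi(y)$, $v(y)=u(x)$, $w(y)=Du(x)$ and $H=H_u(x)$. Then $Dv=D^2\psi\,w$. The matrix $Dw=D^2u\,D^2\psi$ is similar to $H$, so
\[
\dv w=\tr H,\qquad\tr\big((Dw)^2\big)=|H|^2 .
\]
Put $\omega=(h-\psi)^2=e^{-V}$ and $a=2/(h-\psi)$. Then
\[
DV=ax,\qquad D^2V=aD^2\psi+\tfrac12a^2x\otimes x .
\]
For a vector field $Y$, let $\dv_\omega Y=\dv Y-DV\cdot Y$. Direct differentiation gives
\begin{equation}\label{boch}
(\dv_\omega Y)^2-\tr\big((DY)^2\big)-D^2V(Y,Y)=\dv_\omega\big(Y\dv_\omega Y-(Y\cdot D)Y\big).
\end{equation}

\emph{Step 2: an integral inequality.} Fix $h'\in(h/2,h)$. In this step, integrals are taken over $\{\psi<h'\}$ with respect to $\omega\,dy$, and $o(1)$ refers to $h'\to h$. Add a constant to $u$ so that $F=av$ satisfies $\int F=0$. This constant is bounded independently of $h'$. Solve the Neumann problem $\dv_\omega D\zeta=-F$, $\zeta_\nu=0$, and put $X=D\zeta$.

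Integrate \eqref{boch} with $Y=X$. The boundary integrand is $\omega\,\mathrm{II}(X,X)\ge0$, so $\int F^2\ge\int(|DX|^2+D^2V(X,X))$. Since also $\int F^2=\int DF\cdot X$, we get
\[
\int F^2\le\int\big(2DF\cdot X-D^2V(X,X)-|DX|^2\big).
\]
For $Y=w$ the boundary terms tend to zero, because $\omega$ and $a\omega$ vanish on $\{\psi=h\}$. Thus
\[
\int(\dv_\omega w)^2=\int\big(|H|^2+D^2V(w,w)\big)+o(1),\qquad2\int F\dv_\omega w=-2\int DF\cdot w+o(1).
\]
Let $e=v-x\cdot w$ and $Z=X-w$. Then
\[
\dv_\omega w+F=\tr H+ae,\qquad DF=D^2V\,w+\tfrac12a^2e\,x .
\]
Adding the three integral relations, we find
\begin{align*}
\int(\tr H+ae)^2&\le\int\big(|H|^2-|DX|^2-D^2V(Z,Z)+a^2e\,x\cdot Z\big)+o(1)\\
&\le\int\big(|H|^2-|DX|^2-aD^2\psi(Z,Z)+\tfrac12a^2e^2\big)+o(1).
\end{align*}
Since $\frac12a^2e^2\le(\tr H+ae)^2+(\tr H)^2$, it follows that
\begin{equation}\label{rem}
\int\big(|DX|^2+aD^2\psi(Z,Z)\big)\le(n+1)\int|H|^2+o(1).
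\end{equation}

\emph{Step 3: conclusion.} On the convex set $G$ we have $\omega,a\ge c$. Apply the Euclidean Poincar\'e inequality to $X$ on $G$. For $Z$, use $|Z|^2\le\Delta\phi(x)\,D^2\psi(Z,Z)$, the bound $\int_{S_{c_0}}\Delta\phi\le C$, and the Cauchy--Schwarz inequality. Since $w=X-Z$ and $dy=g\,dx$, \eqref{rem} gives
\[
\inf_{\xi\in\R^n}\int_{S_{c_0}}|Du-\xi|\,dx\le C\|H_u\|_{L^2(S_1)}+o(1).
\]
Let $h'\to h$ and apply the Euclidean Poincar\'e inequality on $S_{c_0}$.
\end{proof}

\begin{corollary}\label{chain}
Let $\Gamma\subset S(x,t)$ be connected, let $0<\e\le1$, and suppose that $S(z,\e t)\Subset\Om$ for all $z\in\Gamma$. Put $U=\bigcup_{z\in\Gamma}S(z,\e t)$ and $U'=\bigcup_{z\in\Gamma}S(z,\theta^{-2}c_0\e t)$. For each $u\in\X$ there is an affine $\ell$ with
\[
t^{-n/2}\int_{U'}|u-\ell|\le C_\e t^{1-\frac n4}\|H_u\|_{L^2(U)} .
\]
\end{corollary}

\begin{proof}
Let $\tau=c_0\e t$. By \eqref{quasi} and \eqref{vol}, at most $C_\e$ sections $S(z_i,\theta^{-5}\tau)$ with $z_i\in\Gamma$ cover $\Gamma$. The sections $S(z_i,\tau)$ then cover $U'$. Let $\ell_i$ be given on $S(z_i,\tau)$ by Proposition \ref{poin}. If the $i$th and $j$th small sections meet, then $S(z_j,\theta^{-2}\tau)\subset S(z_i,\tau)\cap S(z_j,\tau)$. By \eqref{aff},
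\[
\sup_{S(x,\theta^2t)}|\ell_i-\ell_j|\le C_\e t^{1-\frac n4}\|H_u\|_{L^2(U)} .
\]
Since $\Gamma$ is connected, this bound holds for all $i,j$ with a larger $C_\e$. Take $\ell=\ell_1$.
\end{proof}

The last lemma of this section uses hole filling. We need it to reach equality in \eqref{R2} when $n=3$.

\begin{lemma}\label{hole}
There is a universal $\gamma\in(0,\frac14]$ such that, for $u\in\X$, $S(x,h)\Subset\Om$ and $\tau\le ch$,
\[
\|H_u\|_{L^2(S(x,\tau))}\le C(\tau/h)^\gamma h^{\frac n4-1}N(u;x,h).
\]
\end{lemma}

\begin{proof}
Let $\mathcal E(\tau)=\int_{S(x,\tau)}|H_u|^2$ and $m=\|Lu\|_{L^\infty(S(x,h))}$. By Lemmas \ref{cut} and \ref{MT}, for any affine $\ell$ and $\tau\le h$,
\begin{equation}\label{cac}
\mathcal E(c\tau)\le C\tau^{\frac n2-2}N(u-\ell;x,\tau)^2 .
\end{equation}
Let $K$ be a large universal constant and $K\tau\le h$. Apply Corollary \ref{chain} to the connected set $\Gamma=\p S(x,\tau)$, with $t=2\tau$ and $\e t=\theta^{-3}\tau$. Then $U\subset S(x,K\tau)\setminus S(x,\tau/K)$. For $z\in\Gamma$ and $V=S(z,c\tau)\subset U'$, apply Lemma \ref{hol}(iii) to $u-\ell-L_V^{-1}Lu$. This gives
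\[
|u-\ell|\le C\tau^{1-\frac n4}\|H_u\|_{L^2(U)}+C\tau m\quad\text{on }\Gamma .
\]
By the maximum principle and \eqref{abp}, the same bound holds in $S(x,\tau)$. Hence \eqref{cac} yields
\[
\mathcal E(\tau/K)\le C\big(\mathcal E(K\tau)-\mathcal E(\tau/K)\big)+C\tau^{n/2}m^2 .
\]
Thus $\mathcal E(\tau/K)\le\frac C{C+1}\mathcal E(K\tau)+\tau^{n/2}m^2$. Iterate, starting from \eqref{cac} with $\tau=h$ and $\ell=0$.
\end{proof}

\section{Gradient estimates for bumps}\label{s4}

In this section we prove Proposition \ref{bump}. Let $b$ be a bump on $S(y,t)$. For $x\in\Om$ write $h=h(x,t)$. By \eqref{abp} and Lemma \ref{hol}(i),
\begin{equation}\label{bN}
N(b;x,\tau)\le C(\tau/t)^{1/2}\qquad\text{for }h\le\tau\le t .
\end{equation}

\subsection{Setting (I) with $n\ge3$}
The sets $\Gamma(x,\tau)=\{z\in S(x,\tau):\delta(z)\ge c_2\tau^{1/2}\}$ are convex. Define
\[
\beta(x,\tau)=\min_{\ell\text{ affine}}\tau^{-n/2}\int_{\Gamma(x,\tau)}|b-\ell| ,
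\]
and let $\ell_\tau$ be a minimizer. By (G3), $|\Gamma(x,\tau)\cap\Gamma(x,\tau/2)|\ge c\tau^{n/2}$. So \eqref{aff} and Lemma \ref{inr} give
\[
|D\ell_t|\le Ct^{\sigma-1},\qquad|D\ell_\tau-D\ell_{\tau/2}|\le C\tau^{\sigma-1}\big(\beta(x,\tau)+\beta(x,\tau/2)\big).
\]
For fixed $x\in\Om$, small sections are comparable to balls because $\phi\in C^2(\Om)$. Since $b\in C^1(\Om)$, it follows that $D\ell_\tau\to Db(x)$ as $\tau\to0$. With $\tau_j=2^{-j}t$, we obtain
\begin{equation}\label{tele}
|Db(x)|\le Ct^{\sigma-1}\Big(1+\sum_{j\ge0}2^{j(1-\sigma)}\beta(x,\tau_j)\Big).
\end{equation}

We bound $\beta$ in two ways. First, Corollary \ref{chain} gives $\beta(x,\tau)\le C\tau^{1-n/4}\|H_b\|_{L^2(S(x,\theta^2\tau))}$. By Fubini's theorem and Lemma \ref{MT},
\begin{equation}\label{b2}
\|\beta(\cdot,\tau)\|_{L^2(\Om)}\le C\tau\|H_b\|_{L^2(\Om)}\le C(\tau/t)\,t^{n/4}.
\end{equation}
Second, with $n_*=\min\{n,4\}$, there is a universal $\kappa_*\in(1-\frac{n_*}4,\frac12]$ such that
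\begin{equation}\label{binf}
\beta(x,\tau)\le C(\tau/t)^{\kappa_*}\qquad\text{for }\tau\le t.
\end{equation}
For $n\ge4$ this is Lemma \ref{hol}(ii). For $n=3$ take $\kappa_*=\frac14+\gamma$. If $\tau\ge ch$, then \eqref{binf} follows from \eqref{bN}. If $\tau\le ch$, then Corollary \ref{chain}, Lemma \ref{hole} and \eqref{bN} give $\beta(x,\tau)\le C(\tau/h)^{\frac14+\gamma}(h/t)^{1/2}$, which implies \eqref{binf}.

For $\bar p\ge2$, \eqref{b2} and \eqref{binf} give
\[
\|\beta(\cdot,\tau_j)\|_{L^{\bar p}(\Om)}\le C\,2^{-j[1-(1-\kappa_*)(1-2/\bar p)]}\,t^{\frac n{2\bar p}} .
\]
Condition \eqref{R2} says that $\frac{n_*}4(1-\frac2p)\le\sigma$. Since $1-\kappa_*<\frac{n_*}4$, we can choose $\bar p>\max\{p,2\}$ with $(1-\kappa_*)(1-2/\bar p)<\sigma$. The series in \eqref{tele} then converges geometrically in $L^{\bar p}(S(y,t))$, and the estimate follows.

\subsection{Setting (I) with $n=2$}
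By \cite[Theorem 1.1]{WZ} and rescaling, a solution of $Lv=0$ in a planar section $S(x,\tau)\Subset\Om$ satisfies
\begin{equation}\label{wz}
|Dv(x)|\le C\,r(x,\tau)^{-1}\sup_{S(x,\tau)}|v| .
\end{equation}
The result is stated there for smooth potentials, and extends to $C^2$ potentials by approximation.

Let $V_j=S(x,2^{-j}h)$ and $v_j=b-L_{V_j}^{-1}Lb$. Then $Lv_j=0$ and $|v_j-b|\le C2^{-j}h/t$ in $V_j$. Applying \eqref{wz} to $v_j$ minus the tangent plane of $b$ at $x$ shows that $Dv_j(x)\to Db(x)$. Now apply \eqref{wz} to $v_0$ and to each $v_{j+1}-v_j$. By \eqref{bN} and Lemma \ref{inr},
\[
|Db(x)|\le C\frac{(h/t)^{1/2}}{r(x,h)}+\frac Ct\sum_{j\ge0}(2^{-j}h)^\sigma\le C\frac{(h/t)^{1/2}}{r(x,h)}+Ct^{\sigma-1}.
\]
If $h=t$ or $\sigma=\frac12$, the right side is at most $Ct^{\sigma-1}$. If $h<t$, then (G2) and \eqref{vol} give $r(x,h)\ge ch^{1/2}/\log(C/h)$. So for $\sigma<\frac12$,
\[
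|Db|\le Ct^{\sigma-1}+Ct^{-1/2}\log(C/\delta).
\]
The logarithm belongs to $L^r(\Om)$ for every finite $r$. H\"older's inequality on $S(y,t)$ now gives the estimate for every finite $\bar p$.

\subsection{Setting (II)}
Normalize $S(x,h)$ by a map $z\mapsto x+h^{1/2}Az$ with $\det A=1$. Let $\tilde\phi$ and $\tilde b$ be the pullbacks of $d(x,\cdot)/h$ and $b$. Since $\Om$ is bounded, $\|h^{1/2}A\|\le C$, so $\det D^2\tilde\phi$ has a controlled modulus of continuity.

On $\{\tilde\phi<\frac12\}$, the gradient estimate of Guti\'errez and Nguyen \cite{GN} gives $|D\tilde b|\le CN(b;x,h)$; see also \cite[proof of Theorem 1.3]{LN}. On the same set, Caffarelli's estimate \cite{Ca} bounds $D^2\tilde\phi$, and hence its inverse, in $L^r$ for every finite $r$. Scaling back and using \eqref{bN}, we obtain for every finite $\bar p$
\[
\Big(\fint_{S(x,h/2)}|\A Db|^{\bar p}\Big)^{1/\bar p}\le Ch^{-1/2}N(b;x,h)\le Ct^{-1/2}.
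\]
The left side vanishes unless $x\in S(y,\theta^3t)$. Thus \eqref{fub} completes the proof of Proposition \ref{bump}. \qed

\section{Proof of the global $W^{1,p}$ estimates}\label{s5}

\subsection{Zero boundary values}
\begin{proof}[Proof of Theorem \ref{pot}]
Suppose first that $f=Lu$ is bounded. Let $t_j=2^{-j}T$. Choose finite measurable partitions $\mathcal P_j$ of $\Om$ such that $\mathcal P_0=\{\Om\}$, $\mathcal P_{j+1}$ refines $\mathcal P_j$, and each $Q\in\mathcal P_j$ lies in a section $S(y_Q,t_j)$. Put $z_\Om=u$ at level $0$. For $Q\in\mathcal P_j$, $j\ge1$, let $z_Q$ be given by Lemma \ref{sweep} for $f1_Q$. Define
\[
b_Q=z_Q-\sum_{Q'\in\mathcal P_{j+1},\,Q'\subset Q}z_{Q'},\qquad m_Q=t_j^{-n/2}\int_Q|f|\min\{1,\delta t_j^{-1/2}\}.
\]
Then $b_Q$ vanishes outside $S_Q=S(y_Q,Ct_j)$. The terms $f1_Q$ and $\sum f1_{Q'}$ cancel, so $|Lb_Q|\le Cm_Q$. Hence $b_Q$ is $Ct_jm_Q$ times a bump. Moreover $\|\sum_{Q\in\mathcal P_j}z_Q\|_{L^1}\le Ct_j\|f\|_{L^1}\to0$, so
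\[
u=\sum_{j\ge0}\sum_{Q\in\mathcal P_j}b_Q\qquad\text{in }L^1(\Om).
\]
If $x\in S_Q$, then $Q\subset S(x,Ct_j)$. Since $\sigma<n/2$, summing a geometric series gives
\[
\sum_j\sum_{Q\in\mathcal P_j}t_j^\sigma m_Q1_{S_Q}\le CI_\sigma f .
\]
Let $0\le\xi\in L^{p'}(\Om)$, and let $r<p'$ be the exponent conjugate to $\bar p$. By Proposition \ref{bump},
\begin{align*}
\int\xi\sum_{j,Q}|\A Db_Q|&\le C\sum_{j,Q}t_j^\sigma m_Q|S_Q|\Big(\fint_{S_Q}\xi^r\Big)^{1/r}\\
&\le C\int I_\sigma f\,\big(\mathcal M(\xi^r)\big)^{1/r}\le C\|I_\sigma f\|_{L^p}\|\xi\|_{L^{p'}} .
\end{align*}
This proves the theorem for bounded $f$.

For the general case, we note that every $u$ as in the statement satisfies
\begin{equation}\label{L1}
\|u\|_{L^1(\Om)}\le C\int_\Om|Lu|\,\delta .
\end{equation}
Indeed, in a smooth convex $V\Subset\Om$ the maximum principle gives $|u|\le\sup_{\p V}|u|-L_V^{-1}|Lu|$, where $L_V^{-1}$ is defined on $L^n(V)$ by \cite[Theorem 9.15]{GT}. Also $0\le-L_V^{-1}1\le-L^{-1}1\le C\delta$ by Lemma \ref{hol}(i). Integrate, use symmetry, and let $V$ increase to $\Om$.

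We may assume $I_\sigma f\in L^p$, which implies $\int|f|\delta<\infty$. By \eqref{L1}, the functions $L^{-1}(f1_{\{|f|\le j\}})$ converge to $u$ in $L^1$. The estimate passes to the limit.
\end{proof}

\subsection{Boundary data}
\begin{lemma}\label{ext}
In either setting, let $2-2\sigma-\frac1p<s\le2$ and $\|\varphi\|_{C^s(\p\Om)}\le1$. There is $v\in W^{2,n}_{loc}(\Om)\cap C(\overline\Om)$ with $v=\varphi$ on $\p\Om$ and
\[
\|\A Dv\|_{L^p(\Om)}+\|I_\sigma(Lv)\|_{L^p(\Om)}\le C .
\]
\end{lemma}

\begin{proof}
In setting (II) we may assume $s<1$. Fix $s'\in(2-2\sigma-\frac1p,s)$, and note that $s'>0$. Extend $\varphi$ to $\overline\Om$. For $x_0\in\p\Om$, let $\ell_{x_0}$ be its Taylor polynomial, of degree $0$ if $s\le1$ and of degree $1$ otherwise. By \eqref{loc},
\[
|\varphi-\ell_{x_0}|\le w_{x_0}:=Cd(x_0,\cdot)^{s'/2}.
\]
By the concavity of $r^{s'/2}$ and \eqref{dist}, we have $2Lw_{x_0}\le K\delta^{-2}w_{x_0}$ for a universal $K$.

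In smooth domains exhausting $\Om$, solve
\[
Lv=K\delta^{-2}(v-\varphi)
\]
with boundary values $\varphi$. The functions $\ell_{x_0}\pm2w_{x_0}$ are barriers. A subsequence therefore converges to a solution $v$ in $\Om$ with $|v-\ell_{x_0}|\le2w_{x_0}$ for every $x_0\in\p\Om$. So $v$ attains the boundary values $\varphi$. Given $x\in\Om$, choose $x_0$ with $d(x_0,x)\le C\delta(x)^2$. Then
\[
|Lv(x)|\le C\delta(x)^{s'-2},\qquad N(v-\ell_{x_0};x,c_1\delta(x)^2)\le C\delta(x)^{s'} .
\]
Lemma \ref{cut} and Proposition \ref{bump} give
\[
\Big(\fint_{S(x,c\delta(x)^2)}|\A Dv|^p\Big)^{1/p}\le C\big(1+\delta(x)^{s'+2\sigma-2}\big).
\]
Since $s'+2\sigma-2>-1/p$, \eqref{fub} with $t=T$ bounds $\|\A Dv\|_{L^p}$.

The section $S(x,c_1\delta(x)^2)$ contributes at most $C\delta(x)^{s'+2\sigma-2}$ to $I_\sigma(Lv)(x)$. For $\tau\ge c_1\delta(x)^2$, (G2) shows that $S(x,2\tau)\setminus S(x,\tau)$ contributes at most
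\[
C\tau^{\sigma-\frac{n+1}2}\int_{S(x,2\tau)}\delta^{s'-1}\le C\tau^{\sigma-1+\frac{s'}2}\log^{n+1}(C/\tau).
\]
Summing over dyadic $\tau$ gives $I_\sigma(Lv)\le C(1+\delta^{s'+2\sigma-2})\log^{n+2}(C/\delta)$, which is bounded in $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, Corollary \ref{cor} and Theorem \ref{cont}(i), (ii)]
We claim that \eqref{R1} implies $\|I_\sigma f\|_{L^p}\le C\|f\|_{L^q}$. By \eqref{vol}, the kernel $d^{\sigma-n/2}$ is bounded in $L^r$ in each variable whenever $1\ge\frac1r>1-\frac{2\sigma}n$. The inequalities of Young and H\"older therefore cover strict inequality in \eqref{R1}. In the case of equality we have $q>1$, and we use Hedberg's argument \cite{He}. For all $\tau>0$,
\[
I_\sigma f\le C\big(\tau^\sigma\mathcal Mf+\tau^{\sigma-\frac n{2q}}\|f\|_{L^q}\big).
\]
Optimizing in $\tau$ gives $I_\sigma f\le C(\mathcal Mf)^{q/p}\|f\|_{L^q}^{1-q/p}$, and the claim follows.

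Let $v$ be the extension of $\varphi$ given by Lemma \ref{ext}, after scaling. Theorem \ref{pot}, applied to $u-v$, gives
\[
\|\A Du\|_{L^p}\le C\big(\|f\|_{L^q}+\|\varphi\|_{C^s}\big).
\]
This is Theorem \ref{cont}(i). It also gives Theorem \ref{main}, since $\|u\|_{L^p}\le C\|Du\|_{L^p}+C\|\varphi\|_{L^\infty}$. Corollary \ref{cor} follows from Lemma \ref{inr}, with $\alpha=1/\theta$ and $\e=\sigma/n$.

For Theorem \ref{cont}(ii), apply part (i) with an exponent slightly larger than $p$. Then use $|Du|\le|D^2\phi|^{1/2}|\A Du|$ and H\"older's inequality. Under (H) and $g\in C(\overline\Om)$, Savin's global estimate \cite{S2} bounds $D^2\phi$ in $L^r(\Om)$ for every finite $r$.
\end{proof}

\section{Sharpness of the estimates}\label{s6}

\subsection{Necessity of the H\"older condition}
\begin{proof}[Proof of Theorem \ref{sharp}(i)]
By (G3) and (G1), each $S(x,t)$ contains a section $S(z,ct)\Subset\Om$. Lemma \ref{cut} with $u=1$ gives a bump $b$ on $S(x,t)$ with $b\ge c$ on a set of measure $ct^{n/2}$. The convex set $S(x,t)$ lies in a slab of width $Cr(x,t)$. Hence
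\[
ct^{\frac n{2p}}\le\|b\|_{L^p}\le Cr(x,t)\|Db\|_{L^p}\le CK\,r(x,t)\,t^{\frac n{2q}-1}.
\]
Thus $r(x,t)\ge ct^{1-\sigma}/K$, and Lemma \ref{inr} applies.
\end{proof}

From now on, $\zeta\in C_c^\infty(B_1)$ is a cutoff equal to $1$ on $B_{1/2}$. An \emph{inclusion} is a function $\chi\in C^\infty(\R^n)$ with $D^2\chi>0$ and $\chi=|y|^2/2$ for $|y|\ge1$. A \emph{cell} of a potential is a section on which its Hessian is a constant diagonal matrix.

Given a cell $E$ of $\phi$ and $R\ge1$, we \emph{insert} $\chi$ in $E$ as follows. By a translation, a diagonal change of variables and multiplication of $\phi$ by a constant, arrange that $E=B_R$ and $D^2\phi=I$ in $E$. Replace $\phi$ by $\phi+\chi-|y|^2/2$, and undo the normalization.

\begin{proof}[Proof of Theorem \ref{cont}(iii)]
The equivalence follows from Theorem \ref{cont}(i) and Theorem \ref{sharp}(i) with $\alpha=1$. For the last claim we use an example in the spirit of Wang \cite{Wa}. Start from $|x|^2/2$ in $\Om=B_4$, with $E_1=B_1$. With $R=1$ and $\e_j=c/j$, insert in $E_j$ the inclusion
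\[
\tfrac12|y|^2+\tfrac12\zeta(y)\big(\e_jy_1^2-\tfrac{\e_j}{1+\e_j}y_2^2\big),
\]
and choose a concentric cell $E_{j+1}\subset\frac12E_j$. The determinant equals $1$ on each new cell, and step $j$ changes it only in $E_j$, to a value within $C\e_j$ of $1$. So the densities converge uniformly, and they have a common modulus of continuity. After $k$ steps, $\phi_{11}(0)=\prod_{j\le k}(1+\e_j)\to\infty$. By Theorem \ref{sharp}(i), the constants in \eqref{est} are unbounded.
\end{proof}

The bumps that detect this failure are bounded and supported near the origin. So the interior critical estimate for $n/2<q<n$ fails as well.

\subsection{Three inclusions}
Let $n\in\{3,4\}$. We will pass a fixed fraction of the $L^2$ norm of $H_u$ from one cell to an arbitrarily small one. Constants $c,C$ without the subscript $\e$ now depend only on $n$.

For a potential $\chi$ we write $\Delta_\chi u=\tr H_u$, $d\mu=\det D^2\chi\,dy$ and $\|H_u\|_E^2=\int_E|H_u|^2d\mu$, with $H_u$ computed from $\chi$. In a cell $E$ with center $y_E$, a solution of $\Delta_\chi u=0$ is harmonic after a diagonal change of variables. Hence
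\begin{equation}\label{mean}
|H_u(y_E)|\,\mu(E)^{1/2}\le\|H_u\|_E .
\end{equation}

Let $\chi$ be an inclusion, and let $P$ be a homogeneous harmonic quadratic with $|D^2P|=1$. There is a unique $W$ with $\Delta_\chi W=0$ in $\R^n$ and $W-P\to0$ at infinity. Independently of $\chi$, it satisfies
\begin{equation}\label{W}
|W-P|\le C|y|^{2-n}\ \text{ for }|y|\ge1,\qquad\|H_W\|_{B_5}\le C_* .
\end{equation}
To see this, solve the equation in a large ball with boundary values $P$, and let $m$ be the maximum modulus of the solution on $\p B_1$. Outside $B_1$ the solution differs from $P$ by at most $(m+1)|y|^{2-n}$. The maximum principle in $B_2$ gives $m\le2+(m+1)/2$, so $m\le5$ and we can pass to the limit. The second bound follows from Lemma \ref{MT} applied to $\zeta(y/10)W$, since $W$ is harmonic outside $B_1$.

\begin{lemma}\label{incl}
There is $c_*=c_*(n)>0$ with the following property. Let $i\ne j$, $0<\e\le\frac14$ and $r_0=\frac1{20}$, and let $P$ be as above. There are inclusions $\chi$ of the following three types, independent of $P$, each with a cell $E'\subset B_5$ centered at a point $y_0$.
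\begin{enumerate}
\item[(a)] $E'$ has height $\frac12$, $D^2\chi=I$ on $E'$, and $|H_W(y_0)_{ij}|\,\mu(E')^{1/2}\ge c_*$.
\item[(b)] $E'$ has height $\e r_0^2/2$. On $E'$, the diagonal entries of $D^2\chi$ are $\e$ in positions $i,j$ and $\e^{-1}$ in the others. Moreover $|H_W(y_0)|\,\mu(E')^{1/2}\ge c_*|P_{ij}|$.
\item[(c)] $E'$ has height $\e r_0^2/2$, $D^2\chi=\e^{-1}I$ on $E'$, and $|H_W(y_0)|\,\mu(E')^{1/2}\ge c_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $(i,j)=(1,2)$. If $\chi=\chi(r)$ is radial, then separation of variables and uniqueness give $W=F(r)P/r^2$, where $F$ is independent of $P$ and
\begin{equation}\label{ode}
F''=\frac{\chi''}{\chi'}\Big(\frac{2nF}r-(n-1)F'\Big).
\end{equation}

(a) Fix a radial inclusion for which $\chi'(r)/r$ is nonincreasing and not constant. In $\{P>0\}$,
\[
\Delta_\chi P=\Big(\frac1{\chi''}-\frac r{\chi'}\Big)\frac{2P}{r^2}
\]
is nonnegative and not identically zero. So $W>P$ there, and $W=P+aP|y|^{-n-2}$ outside $B_1$ with $a>0$. The function $P|y|^{-n-2}$ is a nonzero multiple of $P(D)|y|^{2-n}$.

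Suppose that $W_{12}=0$ on $\{2\le|y|\le3\}$. By analyticity and homogeneity, the distribution $\p_{12}P(D)|y|^{2-n}$ is then supported at $0$. Taking Fourier transforms, $|\xi|^2$ divides $\xi_1\xi_2P(\xi)$. This is impossible, since $|\xi|^2$ is irreducible and $P$ is harmonic. By compactness in $P$, there is $y_0$ with $2\le|y_0|\le3$ and $|W_{12}(y_0)|\ge c$. Take $E'=B_1(y_0)$.

For (b) and (c), fix a smooth even $\omega$ on $\R$ with $\omega''>0$, $|\omega'|\le\frac1{10}$, and $\omega(r)=r^2/2$ for $|r|\le r_0$. Write $y=(y',y'')\in\R^2\times\R^{n-2}$, and put
\[
\chi_1=\tfrac18+\tfrac\e2|y'|^2+\e\,\omega(|y''|/\e)\ \text{ in (b)},\qquad\chi_1=\tfrac18+\e\,\omega(|y|/\e)\ \text{ in (c)}.
\]
Let $\chi$ be a regularized maximum of $\chi_1$ and $|y|^2/2$, equal to their maximum where they differ by at least $\frac1{20}$. Then $\chi$ is an inclusion and $\chi=\chi_1$ in $B_{r_0}$. We take $y_0=0$.

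(b) Let $E'=\{|y'|^2+\e^{-2}|y''|^2<r_0^2\}$, so that $\mu(E')=c\e^2$ and $H_W(0)_{12}=W_{12}(0)/\e$. Only the part of $W$ that is odd in both $y_1$ and $y_2$ contributes to $W_{12}(0)$. By linearity it suffices to show that $W_{12}(0)\ge c$ when $P=y_1y_2$.

In that case $W\ge0$ in the quadrant $\Sigma=\{y_1,y_2>0\}$. Comparison in $\Sigma\setminus B_1$ gives $W\ge y_1y_2(1-|y|^{-n-2})$. Hence
\[
W\ge U:=\tfrac18y_1y_2|y'|^2\quad\text{on }\p(\Sigma\cap B_2).
\]
Let $e_r,e_\vartheta$ be the polar frame in the $y'$ plane. By symmetry, $e_\vartheta$ is an eigenvector of $D^2\chi$. We have $D^2U(e_\vartheta,e_\vartheta)=0$, and the restriction of $D^2U$ to $e_\vartheta^\perp$ is $12U|y'|^{-2}e_r\otimes e_r$. So $\Delta_\chi U\ge0$ in $\Sigma$, and $W\ge U$ in $\Sigma\cap B_2$. In the variables $(y',y''/\e)$, the function $W$ is harmonic in $B_{r_0}$. In these variables,
\[
W_{12}(0)=c\int_{\p B_{r_0}}Wy_1y_2\ge c\int_{\p B_{r_0}}Uy_1y_2\ge c .
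\]

(c) Let $E'=B_{r_0\e}$. Then $\mu(E')=|B_{r_0}|$. On $E'$ we have $F=Ar^2$ for a constant $A$, and $|H_W(0)|=\e|A|$. Let $m(r)=\max_{[0,r]}|F'|$. By \eqref{ode}, $|F''|\le3n(\chi''/\chi')m$. Since $\chi'(r_0\e)=r_0$, Gronwall's inequality gives
\[
m(r)\le2|A|r_0\e\,(\chi'(r)/r_0)^{3n}\qquad\text{for }r\ge r_0\e .
\]
By \eqref{W}, there is $r_1=r_1(n)\ge1$ with $F(r_1)\ge1$. As $\chi'(r_1)=r_1$, we conclude that $\e|A|\ge c$.
\end{proof}

We may assume $c_*\le1\le C_*$. Put $\gamma_*=c_*^2/(4C_*)$ and $K_*=4C_*/\gamma_*$. Let $\phi$ be an inclusion with a cell $E\subset B_1$ centered at $x_E$. Let $u$ solve
\begin{equation}\label{sol}
\Delta_\phi u=0\ \text{ in }B_2,\qquad u=x_1x_2\ \text{ on }\p B_2 ,
\end{equation}
and put $e(\phi,E)=|H_u(x_E)|\,\mu(E)^{1/2}$. We call $(\phi,E)$ \emph{admissible} if $0<\|H_u\|_E\le K_*e(\phi,E)$.

\begin{lemma}\label{glue}
There is $R=R(n)\ge20$ with the following property. Let $(\phi,E)$ be admissible. Insert in $E$ an inclusion of type {\rm(a)} or {\rm(c)}. Type {\rm(b)} is also allowed if $(\phi,E)$ was itself produced by this lemma with type {\rm(a)} and the same indices. Then, for a suitable choice of the cell in Lemma \ref{incl}, the new pair $(\phi',E')$ is admissible and $e(\phi',E')\ge c\,e(\phi,E)$. After type {\rm(a)}, the new solution $u'$ also satisfies
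\begin{equation}\label{entry}
|H_{u'}(x_{E'})_{ij}|\ge\frac{c_*}{4C_*}|H_{u'}(x_{E'})| .
\end{equation}
\end{lemma}

\begin{proof}
Use the coordinates in which $E=B_R$, and multiply $u$ by a constant so that $|D^2u(0)|=1$. This multiplies all the norms $\|H_u\|$ and quantities $e$ by a common factor. Now $e(\phi,E)=|B_R|^{1/2}$.

Let $\ell+P$ be the second order Taylor polynomial of $u$ at $0$, and apply Lemma \ref{incl} with this $P$. The function $u$ is harmonic in $B_R$ and $\fint_{B_R}|D^2u|^2\le K_*^2$. Hence $\|u-\ell-P\|_{C^2(B_{10})}\le C/R$, with $C$ independent of $R$. Put
\[
U=u-\zeta(y/10)(u-\ell-P)+\zeta(y/R)(W-P).
\]
Then $U=\ell+W$ in $B_5$ and $U=u$ outside $B_R$. So $\Delta_{\phi'}U$ is supported in $B_R\setminus B_5$, where $D^2\phi'=I$. By \eqref{W} and interior estimates for harmonic functions, its $L^2(\mu)$ norm is at most $C/R+CR^{-n/2}$. Lemma \ref{MT}, applied to $u'-U$, gives
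\[
\|H_{u'}-H_W\|_{B_5}\le C/R\le\gamma_*/2
\]
once $R=R(n)$ is large.

In particular $\|H_{u'}\|_{E'}\le2C_*$. For type (a), \eqref{mean} applied to $u'-W$ gives $|H_{u'}(y_0)_{ij}|\mu(E')^{1/2}\ge c_*/2$, and \eqref{entry} follows. Therefore $|P_{ij}|\ge c_*/(4C_*)$ whenever type (b) is used. In all cases, then, $|H_W(y_0)|\mu(E')^{1/2}\ge\gamma_*$. By \eqref{mean} again, $e(\phi',E')\ge\gamma_*/2$. This proves both admissibility and the lower bound.
\end{proof}

\subsection{The counterexamples}
\begin{proof}[Proof of Theorem \ref{sharp}(iii)]
\emph{Step 1: construction for $n=3,4$.} Fix a small $\e>0$. A \emph{round} with indices $(i,j)$ consists of the following insertions. If $n=4$, use type (a) and then type (b) with parameter $\e$. If $n=3$, use type (a), type (b) with parameter $\e^{3/4}$, and type (c) with parameter $\e^{1/4}$.

A round multiplies the height of the cell by $c_n\e$, where $c_n\le\frac14$ depends only on $n$. It multiplies the diagonal entries of the Hessian on the cell by $\e^{(n-2)/2}$ in positions $i,j$, and by $\e^{-1}$ in the others. So it preserves the determinant. A \emph{cycle} of $n$ rounds, with indices $(1,2),(2,3),\dots,(n,1)$, preserves the Hessian itself.

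Let $\vartheta=1-2\sigma=\frac{1-\alpha}{1+\alpha}$. Start from the admissible pair $(|x|^2/2,B_1)$. Perform $k$ cycles, and then $m=\lfloor\vartheta nk/(1-\vartheta)\rfloor$ rounds with indices $(1,2)$. The total number of rounds is $J=nk+m$, and $\vartheta J-1\le m\le\vartheta J$. Finish with one insertion of type (a) with indices $(1,n)$.

Let $\phi^{(j)}$, $E_j$, $t_j$, $M_j$ be the potential, the cell, its height and its Hessian after $j$ rounds. The final insertion counts as step $J+1$, and we put $\phi=\phi^{(J+1)}$. For $j\le J$,
\begin{equation}\label{Mj}
t_j=\tfrac12(c_n\e)^j,\qquad\det M_j=1,\qquad|M_j|\le C_\e\e^{-\vartheta j},\qquad(M_J)_{nn}=\e^{-m}.
\end{equation}

\emph{Step 2: bounds for the potential.} Each round involves at most three inclusions from a fixed finite list. Hence
\begin{equation}\label{pin}
C_\e^{-1}M_j\le D^2\phi^{(j+1)}\le C_\e M_j\quad\text{in }E_j .
\end{equation}
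Later steps change the potential only in $E_{j+1}$. So $C_\e^{-1}\le\det D^2\phi\le C_\e$, and (H) holds in $B_4$ uniformly in $k$.

The function $\xi_j=\phi^{(j+1)}-\phi^{(j)}$ has compact support in $E_j$. By \eqref{pin},
\begin{equation}\label{xi}
|\xi_j|\le C_\e t_j,\qquad|M_j^{-1/2}D\xi_j|\le C_\e t_j^{1/2},\qquad|D^2\xi_j|\le C_\e|M_j| .
\end{equation}
If $\alpha=1$, then $\vartheta=0$, and $|D^2\phi|\le C_\e$ by \eqref{Mj} and \eqref{pin}. If $\alpha<1$, interpolation gives
\[
[D\xi_j]_{C^{0,\alpha}}\le C_\e\big(|M_j|^{1+\alpha}t_j^{1-\alpha}\big)^{1/2}\le C_\e2^{-(1-\alpha)j},
\]
which is summable. So $\phi$ is bounded in $C^{1,\alpha}(\overline{B_4})$ uniformly in $k$.

\emph{Step 3: growth of the gradient.} Let $u$ solve \eqref{sol}, and let $E$ be the last cell. It has height $ct_J$ and Hessian $M_J$, and $\mu(E)=|E|=ct_J^{n/2}$. Lemma \ref{glue} gives $|H_u(x_E)_{1n}|\ge c^Jt_J^{-n/4}$. Apply the interior derivative estimate to $u_n$, which is harmonic in the normalized cell. We get
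\[
\fint_E|u_n|\ge c\,\big(t_J(M_J)_{nn}\big)^{1/2}|H_u(x_E)_{1n}| .
\]
By \eqref{Mj} and $m\ge\vartheta J-1$,
\[
\|Du\|_{L^p(B_1)}\ge c^Jt_J^{\frac n{2p}+\frac12-\frac n4}\e^{-m/2}\ge\e^{1/2}\Big(c\,\e^{\frac n{2p}-\frac n4+\sigma}\Big)^J,
\]
where $c$ does not depend on $\e$. The exponent $\frac n{2p}-\frac n4+\sigma$ is negative because \eqref{R2} fails. Fix $\e$ so small that the base exceeds $2$, and let $k\to\infty$.

We have $|u|\le2$, and $u$ is harmonic in $B_2\setminus B_1$. Multiply $u$ by a fixed function in $C_c^\infty(B_2)$ that equals a small positive constant on $B_{3/2}$. This gives the required $u_k$, with $\phi_k=\phi$.

\emph{Step 4: $n\ge5$.} Condition \eqref{R2} is the same as for $n=4$, so we start from the four-dimensional example and add variables $z\in\R^{n-4}$. Choose cutoffs $0\le\eta_j(z)\le1$, equal to $1$ for $|z|\le1+2^{-j-1}$ and to $0$ for $|z|\ge1+2^{-j}$, with $|D\eta_j|^2+|D^2\eta_j|\le C4^j$. Put
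\[
\hat\phi(x,z)=\tfrac12|x|^2+\sum_{j=0}^J\eta_j(z)\xi_j(x)+\tfrac K2|z|^2 .
\]
In the shell where $\eta_j$ varies, $\hat\phi=\phi^{(j)}+\eta_j\xi_j+\frac K2|z|^2$. For $x\in E_j$, \eqref{pin} shows that $D_x^2\hat\phi$ is comparable to $M_j$ there. Since $t_j\le4^{-j}$, \eqref{xi} gives
\[
|M_j^{-1/2}D_xD_z\hat\phi|+|D_z^2\hat\phi-KI|\le C_\e .
\]
So for large $K=K(\e)$, the matrix $D^2\hat\phi$ is comparable to $\operatorname{diag}(M_j,I)$ at these points. At every other point it equals $\operatorname{diag}(D^2\phi^{(i)},KI)$ for some $i$. Near $\p B_4$, $\hat\phi$ is a fixed quadratic. Hence (H) holds uniformly in $k$.

The $C^{1,\alpha}$ bound follows as in Step 2, because $|D(\eta_j\xi_j)|\le C_\e(t_j|M_j|)^{1/2}$ and $|D^2(\eta_j\xi_j)|\le C_\e|M_j|$. For $|z|\le1$ we have $\hat\phi=\phi(x)+\frac K2|z|^2$. So a fixed multiple of $u_k(x)\zeta(z)$ has the required properties.
\end{proof}

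\begin{proof}[Proof of Theorem \ref{sharp}(ii)]
If $\alpha=1$, take $\phi=|x|^2/2$ and dilate a test function. Let $\alpha<1$. After decreasing $p$, we have $\frac1q-\frac1p=\frac{2\alpha'}{n(1+\alpha')}$ for some $\alpha'\in(\alpha,1]$. By part (i), it suffices to find potentials that satisfy (H) uniformly and are bounded in $C^{1,\alpha}$ but not in $C^{1,\alpha'}$.

In the plane, let a round consist of one insertion of the inclusion defined in the proof of Lemma \ref{incl}(b), with $y'$ and $y''$ now one-dimensional. It multiplies the height by $c\e$ and the two Hessian entries by $\e$ and $\e^{-1}$. A cycle consists of two rounds with the axes exchanged. Perform $k$ cycles and $m$ further rounds as in Step 1 above. Step 2 applies without change, and Step 4 extends the potentials to any dimension. On the last cell,
\[
[D\phi]_{C^{0,\alpha'}}^2\ge c|M_J|^{1+\alpha'}t_J^{1-\alpha'}\ge\e^2\big(c\,\e^{1-\alpha'-\vartheta(1+\alpha')}\big)^J .
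\]
The exponent $1-\alpha'-\vartheta(1+\alpha')$ is negative because $\alpha'>\alpha$. So for small $\e$ the right side tends to infinity with $J$.
\end{proof}

\end{document}
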